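# A Direct Proof of the Duality for Actions of Algebraic Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an algebraic quantum group $A$, with dual $\hat A$, act on an algebra $R$. The duality theorem of Drabant, Van Daele and Zhang identifies the bismash product $(R\# A)\#\hat A$ with $R\otimes(A\diamondsuit\hat A)$, where $A\diamondsuit\hat A$ is an algebra of finite rank operators on $A$. We prove this theorem in full generality by writing down a map into the bismash product. The map is a composition of two standard bijections. Its multiplicativity is one short calculation, which uses left invariance of the integral twice and does not involve the antipode. No representation of the bismash product is needed.

## 1. Introduction

Consider an action $\alpha$ of a group $G$ on a complex algebra $R$ with identity. Write $\lambda_p$ for the canonical basis elements of the group algebra and $\delta_q$ for the characteristic function of a point $q\in G$. The double crossed product is spanned by the products $x\lambda_p\delta_q$, with the commutation rules
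$$\lambda_p x=\alpha_p(x)\lambda_p,\qquad \delta_q x=x\delta_q,\qquad \delta_q\lambda_p=\lambda_p\delta_{p^{-1}q}.$$
Let $e$ be the identity of $G$. Then $\delta_e\lambda_r\delta_e$ equals $\delta_e$ for $r=e$ and vanishes otherwise. So the elements $\lambda_p\,x\,\delta_e\,\lambda_q^{-1}$ multiply like the matrices with a single entry $x$ in position $(p,q)$. This is why the double crossed product is an algebra of matrices over $R$.

Results of this kind go back to Takesaki [T]. Algebraic versions were obtained for finite groups in [C-M] and for Hopf algebras in [B-M] and [vdB]. The main theorem of Drabant, Van Daele and Zhang [D-VD-Z, theorem 7.6] gives
$$(R\# A)\#\hat A\;\cong\;R\otimes(A\diamondsuit\hat A)$$
for every action of an algebraic quantum group $A$. Neither $A$ nor $R$ has to have an identity. This is the theorem that we prove. Their theorem 7.8, on general dual pairs, is only announced in that paper and is not treated here.

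The original proof goes through a representation. One shows that the product in $R\#A$ is non-degenerate, deduces that the bismash product acts faithfully on $R\#A$, and computes this action after conjugation with a twist map [D-VD-Z, 5.6, 7.4, 7.5]. The image is then identified by repeated changes of its spanning set. The authors expected a direct verification to be very complicated.

Voigt later carried out a direct verification, for bornological quantum groups, and also obtained equivariance [V, proposition 3.7]. His map is defined on the bismash product. To apply it to a product, he first rewrites the multiplication of $\hat A$ through the Fourier transform. The resulting calculation (in the arXiv version) involves the antipode, its inverse, both integrals, and coproducts with up to seven legs. Extensions of the theorem to weak multiplier Hopf algebras are found in [Z-W] and [Z].

The argument below is shorter for two reasons. First, we map *into* the bismash product, imitating the elements $\lambda_p x\delta_e\lambda_q^{-1}$ with the left integral in the place of $\delta_e$. In this direction the formula contains no antipode. Second, we compare elements of the bismash product by evaluating their last factor at a point of $A$. A product in $\hat A$ is then given by its definition and never has to be transformed back. Only left invariance remains to be used, and no coproduct needs more than three legs.

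What we contribute is this verification. The ingredients of the map are known. Both bijections occur in [D-VD-Z, sections 6 and 7], and the inverse of our map has the same shape as Voigt's. Placing the integral between two elements is the idea of Jones' basic construction [J] (see [D-K] for finite-dimensional Hopf algebras) and of the Morita contexts in [C-F-M] and [VD-Z]. Viewing a smash product as a space of linear maps is also familiar, see e.g. [K].

In section 2 we state what is needed about algebraic quantum groups. In section 3 we recall the smash products. The theorem is proved in section 4. No result from [D-VD-Z] is assumed.

All algebras are associative and over $\mathbb C$, and tensor products are algebraic. We write $\iota$ for the identity map and $M(A)$ for the multiplier algebra of $A$. We use the Sweedler notation $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$ with the usual covering rule: all legs but at most one must be multiplied by an element of $A$, or act on an element of a unital module. The basic references are [VD1] and [VD2], and [VD3] for coverings.

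## 2. Algebraic Quantum Groups

A *regular multiplier Hopf algebra* is an algebra $A$ with a non-degenerate product and a coassociative homomorphism $\Delta:A\to M(A\otimes A)$ such that the four maps sending $a\otimes c$ to
$$(a\otimes1)\Delta(c),\qquad \Delta(a)(1\otimes c),\qquad (1\otimes a)\Delta(c),\qquad \Delta(a)(c\otimes 1)$$
are bijections of $A\otimes A$. We call the first one $T$, so that
$$T(a\otimes c)=\sum ac_{(1)}\otimes c_{(2)}.$$
There is a counit $\epsilon$ and an antipode $S$. The antipode is an anti-automorphism of $A$, and $S^{-1}$ is the antipode for the opposite coproduct [VD1]. Hence, in $M(A)$,
$$\sum S^{-1}(a_{(2)})a_{(1)}=\epsilon(a)1=\sum a_{(2)}S^{-1}(a_{(1)}).\tag{1}$$

**2.1 Definition.** A regular multiplier Hopf algebra $A$ is an *algebraic quantum group* if it has a *left integral*, that is, a non-zero linear functional $\varphi$ with
$$\sum a_{(1)}\,\varphi(a_{(2)})=\varphi(a)1\qquad\text{for all }a\in A.\tag{2}$$

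We fix $A$ and $\varphi$ from now on. The dual is constructed in [VD2, sections 3 and 4], and we use it in the following form.

**2.2 Theorem (Van Daele).** The map $c\mapsto\varphi(c\,\cdot\,)$ is a bijection from $A$ onto the space of functionals $\hat A=\{\varphi(\,\cdot\,a)\mid a\in A\}$. This space is a regular multiplier Hopf algebra, with product $(\omega\eta)(h)=\sum\omega(h_{(1)})\eta(h_{(2)})$ and with coproduct defined by
$$\sum\omega_{(1)}(g)\,(\omega_{(2)}\eta)(h)=\sum\omega(gh_{(1)})\,\eta(h_{(2)})\tag{3}$$
for $\omega,\eta\in\hat A$ and $g,h\in A$.

**2.3 Notation.** As in [D-VD-Z], we write $A\diamondsuit\hat A$ for the space $A\otimes\hat A$ with the product
$$(a\diamondsuit\omega)(b\diamondsuit\eta)=\omega(b)\,a\diamondsuit\eta .$$

Thus $a\diamondsuit\omega$ can be thought of as the rank one operator $h\mapsto\omega(h)a$ on $A$.

## 3. Smash Products

Let $R$ be a left $A$-module which is *unital*, meaning that $AR=R$. The following fact is standard. We include the proof, which also explains how elements of $R$ cover a leg of the coproduct.

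**3.1 Lemma.** The formulas
$$W(x\otimes a)=\sum a_{(1)}x\otimes a_{(2)},\qquad W'(x\otimes a)=\sum S^{-1}(a_{(1)})x\otimes a_{(2)}$$
define mutually inverse linear maps of $R\otimes A$.

**Proof.** Write $x=\sum_i s_ix_i$ with $s_i\in A$ and $x_i\in R$. The tensors
$$\Delta(a)(s_i\otimes1)\qquad\text{and}\qquad(S^{-1}\otimes\iota)\big((S(s_i)\otimes1)\Delta(a)\big)$$
belong to $A\otimes A$. The two formulas mean that their first legs act on $x_i$ and that we sum over $i$.

Multiply the second leg of either result on the right by $g\in A$. The outcome depends only on $x$ and on the finite tensor $\Delta(a)(1\otimes g)$. As the product in $A$ is non-degenerate, $W$ and $W'$ are well-defined. By (1),
$$\begin{aligned}
W'W(x\otimes a)&=\sum S^{-1}(a_{(2)})a_{(1)}x\otimes a_{(3)}=x\otimes a,\\
WW'(x\otimes a)&=\sum a_{(2)}S^{-1}(a_{(1)})x\otimes a_{(3)}=x\otimes a.\qquad\blacksquare
\end{aligned}$$

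Next we recall the objects that appear in the theorem.

**3.2 Definition.** We say that $A$ *acts* on an algebra $R$ if $R$ is a unital left $A$-module and
$$a(xy)=\sum(a_{(1)}x)(a_{(2)}y)\qquad\text{for all }a\in A,\ x,y\in R.\tag{4}$$
The *smash product* $R\#A$ is the space $R\otimes A$ with the product
$$(x\#a)(y\#b)=\sum x(a_{(1)}y)\#a_{(2)}b.$$
The *dual action* of $\hat A$ on $R\#A$ is given by $\omega(y\#b)=\sum y\#b_{(1)}\,\omega(b_{(2)})$. The *bismash product* $(R\#A)\#\hat A$ is the smash product for this action. So, for $u,v\in R\#A$ and $\omega,\eta\in\hat A$,
$$(u\#\omega)(v\#\eta)=\sum u(\omega_{(1)}v)\#\omega_{(2)}\eta .$$

We evaluate elements of the bismash product at $h\in A$ by setting $(u\#\omega)(h)=\omega(h)u$. Since $\hat A$ is a space of functionals on $A$, an element is determined by its values. In these terms the product reads as follows.

**3.3 Lemma.** For $x,y\in R$, $a,b,h\in A$ and $\omega,\eta\in\hat A$,
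$$\big((x\#a\#\omega)(y\#b\#\eta)\big)(h)=\sum x(a_{(1)}y)\#a_{(2)}b_{(1)}\;\omega(b_{(2)}h_{(1)})\,\eta(h_{(2)}).$$

**Proof.** By definition 3.2, the left hand side is
$$\sum x(a_{(1)}y)\#a_{(2)}b_{(1)}\;\omega_{(1)}(b_{(2)})\,(\omega_{(2)}\eta)(h).$$
Here $y$ covers $a_{(1)}$, then $a_{(2)}$ covers $b_{(1)}$, and $\eta$ covers $\omega_{(2)}$. Now apply (3) with $g=b_{(2)}$. $\blacksquare$

## 4. Duality

We now prove the main result.

**4.1 Theorem.** Let $A$ be an algebraic quantum group with left integral $\varphi$, and let it act on an algebra $R$. Then
$$\Phi\big(x\otimes(a\diamondsuit\varphi(c\,\cdot\,))\big)=\sum a_{(1)}x\;\#\;a_{(2)}c_{(1)}\;\#\;\varphi(c_{(2)}\,\cdot\,)$$
defines an algebra isomorphism $\Phi$ from $R\otimes(A\diamondsuit\hat A)$ onto $(R\#A)\#\hat A$.

**Proof.** Identify both vector spaces with $R\otimes A\otimes A$ by means of the bijection $c\mapsto\varphi(c\,\cdot\,)$. Then
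$$\Phi=(\iota\otimes T)(W\otimes\iota),$$
so $\Phi$ is well-defined and bijective.

Take $\xi=x\otimes(a\diamondsuit\varphi(c\,\cdot\,))$ and $\zeta=y\otimes(b\diamondsuit\varphi(d\,\cdot\,))$, and put $k=cb$. Then
$$\xi\zeta=\varphi(k)\;xy\otimes(a\diamondsuit\varphi(d\,\cdot\,)).$$
Apply lemma 3.3 to $\Phi(\xi)$ and $\Phi(\zeta)$. Because $\Delta$ is a homomorphism, the products $c_{(i)}b_{(i)}$ that appear are the legs $k_{(i)}$. For every $h\in A$ we find
$$\begin{aligned}
\big(\Phi(\xi)\Phi(\zeta)\big)(h)
&=\sum (a_{(1)}x)(a_{(2)}k_{(1)}y)\,\#\,a_{(3)}k_{(2)}d_{(1)}\;\varphi(k_{(3)}d_{(2)}h_{(1)})\,\varphi(d_{(3)}h_{(2)})\\
&=\sum (a_{(1)}x)(a_{(2)}k_{(1)}y)\,\#\,a_{(3)}k_{(2)}d_{(1)}\;\varphi(k_{(3)})\,\varphi(d_{(2)}h)\\
&=\varphi(k)\sum (a_{(1)}x)(a_{(2)}y)\,\#\,a_{(3)}d_{(1)}\;\varphi(d_{(2)}h)\\
&=\varphi(k)\sum a_{(1)}(xy)\,\#\,a_{(2)}d_{(1)}\;\varphi(d_{(2)}h).
\end{aligned}$$
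The second equality is (2) for the element $d_{(2)}h$. The third is (2) for $k$, in the form $\sum k_{(1)}\otimes k_{(2)}\,\varphi(k_{(3)})=\varphi(k)\,1\otimes1$. The fourth is (4). The last expression is $\Phi(\xi\zeta)(h)$, and hence $\Phi(\xi)\Phi(\zeta)=\Phi(\xi\zeta)$. $\blacksquare$

Let us spell out the coverings in this calculation. By linearity we may take $x=sx'$ and $y=ty'$ with $s,t\in A$. The first line is then the image of
$$\sum a_{(1)}s\otimes a_{(2)}k_{(1)}t\otimes a_{(3)}k_{(2)}d_{(1)}\otimes k_{(3)}d_{(2)}h_{(1)}\otimes d_{(3)}h_{(2)}$$
under the linear map $g_1\otimes\dots\otimes g_5\mapsto(g_1x')(g_2y')\#g_3\,\varphi(g_4)\varphi(g_5)$. This tensor lies in $A^{\otimes5}$. Indeed, $s$ covers $a_{(1)}$, $t$ covers $k_{(1)}$, and $k_{(1)}t$ covers $a_{(2)}$. After that, $k_{(2)}$, $d_{(1)}$, $d_{(2)}$ and $h_{(1)}$ are covered, in this order, by the factors on their left. The two uses of (2) consist in applying $\varphi$ to the fifth leg and then to the fourth.

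**4.2 Remarks.** i) The formula for $\Phi$ is suggested by the case where $A$ is finite-dimensional and $R$ has an identity. There $R$, $A$ and $\hat A$ are subalgebras of the bismash product, $\varphi$ belongs to $\hat A$, and $\Phi(\xi)$ is the product $a\,x\,\varphi\,c$. Since $\varphi$ commutes with $R$ and $\varphi k\varphi=\varphi(k)\varphi$ for $k\in A$, we have
$$(a\,x\,\varphi\,c)(b\,y\,\varphi\,d)=\varphi(cb)\;a\,xy\,\varphi\,d.$$
In general $\varphi$ need not lie in $\hat A$. The formula in the theorem is this product with its factors brought into the standard order, and in that form it always makes sense.

ii) We did not use that the product of $R$ is non-degenerate, which is a standing assumption in [D-VD-Z]. Nor did we assume that $R^2=R$.

iii) The structure of $A\#\hat A$ was not needed beforehand. For $R=\mathbb C$ with the trivial action, the theorem gives $A\#\hat A\cong A\diamondsuit\hat A$, which is [D-VD-Z, proposition 6.7]. If $A$ has finite dimension $n$, then $A\diamondsuit\hat A\cong M_n(\mathbb C)$ and we recover $(R\#A)\#\hat A\cong M_n(R)$.
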